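\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RZ}{\mathbb{R}/\mathbb{Z}}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mode}{\,\mathrm{mod}^*}

\title[The optimal restriction constant for the primes]{The optimal constant in the restriction inequality for the primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Xcal\subset\RZ$ be $\delta$-well spaced. O.~Ramar\'e showed that
$\sum_{x\in\Xcal}|\sum_{p\le N}u_pe(xp)|^2$ is at most
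$(c+o(1))(N+\delta^{-1})\frac{\log|\Xcal|}{\log N}\sum_p|u_p|^2$, and placed the best $c$ between $1/2$ and $4e^\gamma$. We prove that it equals $1/2$ when $|\Xcal|\le N^{1/8-\ve}$, so that the Farey points are asymptotically extremal. This uses the recently established zero-free half-plane for Dirichlet $L$-functions. Without any information on zeros, we obtain $c=2$ for sets of every size, and $c=1$ for the primes of any interval of length $N$ when $|\Xcal|=N^{o(1)}$. The asymptotically best constant in Bourgain's restriction inequality near the exponent~2 follows.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and results}

\subsubsection*{Earlier work}
Let $N\ge4$ be an integer and let $(u_p)_{p\le N}$ be complex numbers indexed by the primes. We write
\[
S(\alpha)=\sum_{p\le N}u_pe(p\alpha),\qquad \|u\|^2=\sum_{p\le N}|u_p|^2 .
\]
A non-empty set $\Xcal\subset\RZ$ is \emph{$\delta$-well spaced} if its points are at mutual distance at least $\delta$. J.~Bourgain \cite{Bou} found the correct order for the $L^2\to L^\ell$ estimate of $S$ when $\ell>2$, and B.~Green \& T.~Tao \cite{GT} derived this estimate from the sieve. O.~Ramar\'e reached the endpoint in \cite[Theorem 1.1]{R1}, where he proved that
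\begin{equation}\label{ram}
\sum_{x\in\Xcal}|S(x)|^2\le c\,\frac{N+\delta^{-1}}{\log N}\log(2|\Xcal|)\,\|u\|^2
\end{equation}
with $c=280$ for $N\ge1000$, and raised the question of the optimal constants. In \cite{R2} he lowered $c$ to $19$ for $N\ge10^4$, and to $4e^\gamma+o(1)=7.12\ldots$ when $N$ and $|\Xcal|$ go to infinity. He also noted there that $c\ge\frac12+o(1)$ is necessary. T.~Bera \& G.K.~Viswanadham \cite{BV} have extended \eqref{ram} to other sifted sets.

\subsubsection*{The optimal constant}
Our main result says that the lower bound is the truth.

\begin{thm}\label{main}
Let $\ve>0$ and let $\Xcal$ be a $\delta$-well spaced set with $|\Xcal|\le N^{1/8-\ve}$. We have
\[
\sum_{x\in\Xcal}|S(x)|^2\le\frac{N+\delta^{-1}}{\log N}
\Bigl(\frac12\log|\Xcal|+\Ocal_\ve\bigl(\log\log(16|\Xcal|)\bigr)\Bigr)\|u\|^2 .
\]
Conversely, let $N$ be large and $1\le K\le\sqrt N$. There are a $(1/K)$-well spaced set of at most $K$ points and a sequence $u\ne0$ for which the left-hand side is at least $\frac{N+K}{\log N}(\frac12\log K)\|u\|^2$.
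\end{thm}

\noindent
The proof relies on the theorem of the OpenAI preprint \cite{OAI} that no Dirichlet $L$-function vanishes in $\Re s>7/8$. This enters only through Lemma~\ref{expsum}. Theorems~\ref{all} and~\ref{interval} do not depend on it.

\subsubsection*{Sets of any size}
A separate and elementary argument improves on both constants of \cite{R2}, with no condition on $|\Xcal|$.

\begin{thm}\label{all}
For every $\delta$-well spaced set $\Xcal$, we have
\[
\sum_{x\in\Xcal}|S(x)|^2\le\frac{N+\delta^{-1}}{\log N}
\Bigl(2\log|\Xcal|+2\log(7+\log|\Xcal|)+5\Bigr)\|u\|^2 .
\]
In particular \eqref{ram} holds with $c=13$, and with $c=2+o(1)$ as $|\Xcal|\to\infty$.
\end{thm}

\subsubsection*{An analytical consequence}
For small $h$, the next bound appears in \cite[Theorem 1.2]{R1} with a constant of about $7000/h$.

\begin{cor}\label{moments}
Let $0<h\le1$ and let $\Xcal$ be any $\delta$-well spaced set. We have
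\[
\sum_{x\in\Xcal}|S(x)|^{2+h}\le
\frac{1+\Ocal(h\log\frac2h+N^{-h/20})}{h}
\Bigl(\frac{N+\delta^{-1}}{\log N}\|u\|^2\Bigr)^{1+h/2}.
\]
For large $N$, the first factor cannot be taken below $(1-N^{-h/4})/h$.
\end{cor}

\noindent
Averaging over the translates of the subgroup of order $\lceil N/h\rceil$ gives Bourgain's inequality in the form
\[
\int_0^1|S(\alpha)|^{2+h}d\alpha\le
\frac{1+\Ocal(h\log\frac2h+N^{-h/20})}{hN}
\Bigl(\frac{N}{\log N}\|u\|^2\Bigr)^{1+h/2}.
\]

\subsubsection*{An arithmetical consequence}
Each Farey point may be moved freely in an arc at no cost in the main term. The reader may compare with \cite[Corollary 1.5]{R1}, which has the constant 1200, for longer arcs and in a wider range.

\begin{cor}\label{farey}
When $2\le Q\le N^{1/17}$, we have
\[
\sum_{q\le Q}\sum_{a\mode q}\max_{|\alpha-\frac aq|\le\frac1{3qQ}}|S(\alpha)|^2
\le\frac{N}{\log N}\bigl(\log Q+\Ocal(\log\log16Q)\bigr)\|u\|^2 .
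\]
\end{cor}

\subsubsection*{Other intervals}
In an arbitrary interval, we lose only the factor~2 of the Brun--Titchmarsh inequality.

\begin{thm}\label{interval}
For every $\ve>0$ there is an $\eta>0$ with the following property. Let $M\ge0$ and $1/\eta\le K\le N^\eta$, and let $\Xcal$ be a $\delta$-well spaced set of at most $K$ points. For any complex numbers $u_p$, we have
\[
\sum_{x\in\Xcal}\Bigl|\sum_{M<p\le M+N}u_pe(xp)\Bigr|^2
\le(1+\ve)\frac{N+\delta^{-1}}{\log N}\log K\sum_{M<p\le M+N}|u_p|^2 .
\]
\end{thm}

\subsubsection*{What remains open?}
Some bound on $|\Xcal|$ is needed in Theorem~\ref{main}: for the subgroup of order $\lceil N\log N\rceil$, the Parseval formula forces $c\ge1+o(1)$. The best asymptotic constant valid for all sizes thus lies in $[1,2]$, and we do not determine it. We do not claim that the exponent $1/8$ or the error term is optimal. Replacing $1/8$ by $1$ would however halve the constant of the Brun--Titchmarsh inequality for large moduli, see Remark~\ref{BT}.

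\subsubsection*{The method}
Near a fraction $a/q$, the primes are modelled by the kernel $\mu(q)/\varphi(q)$. In Section~\ref{sec:model} we bound the norm of this kernel on any set of $K$ fractions. We proceed one prime at a time, as in the classical proofs of hypercontractive inequalities. The differences of points of $\Xcal$ are only \emph{close} to fractions, and these approximations need not be consistent along cycles. Section~\ref{sec:local} deals with this by showing that the bound persists for sets that are only \emph{locally} of size $K$. The tool is an off-diagonal resolvent estimate, in the spirit of J.M.~Combes \& L.~Thomas \cite{CT}. Leaving the small primes unsifted is an idea of \cite{R1}. The use of $\sum_{d|n}\Lambda(d)=\log n$ in Theorem~\ref{all} is akin to the larger sieve of P.X.~Gallagher \cite{Gal}.

\subsubsection*{Notation}
\begin{itemize}
\item We set $e(\alpha)=\exp(2i\pi\alpha)$. The functions $\mu,\varphi,\omega,\Lambda$, the Chebyshev function $\psi$ and the Ramanujan sum $c_q$ are the usual ones. In ``$a\mode q$'', the variable $a$ runs over the reduced classes.
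\item The distance from $\alpha$ to $\Z$ is $|\alpha|_\Z$. The denominator of $x\in\QZ$ is $q(x)$, and $t(x)=\mu(q(x))/\varphi(q(x))$.
\item Given $z_0\ge3$, we let $\Qcal$ be the set of squarefree integers with no prime factor below $z_0$, and
\[
W=\prod_{p<z_0}\frac p{p-1}\asymp\log z_0,\qquad
G(y)=\sum_{q\in\Qcal,\ q\le y}\frac1{\varphi(q)} .
\]
\item The group $\Gamma=\{x\in\QZ:q(x)\in\Qcal\}$ is the direct sum of the groups $\frac1p\Z/\Z$ for $p\ge z_0$. The coordinates of $x\in\Gamma$ are written $x_p$.
\item To a finitely supported function $f$ on $\RZ$ we attach $F(n)=\sum_xf(x)e(xn)$. By duality, each of our three upper bounds amounts to bounding $\sum_p|F(p)|^2$ when $f$ is supported on $\Xcal$ and $\|f\|_2=1$.
\item We always write $L=\log K$. Norms of matrices are operator norms on~$\ell^2$.
\end{itemize}

\section{Auxiliary lemmas}

We need three standard facts. The first is the dual large sieve inequality, for which we refer to H.L.~Montgomery \cite{M2}.

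\begin{lem}\label{LS}
When $f$ is supported on a $\delta$-well spaced set and $I$ is a set of consecutive integers, we have $\sum_{n\in I}|F(n)|^2\le(|I|+\delta^{-1})\|f\|_2^2$.
\end{lem}

\begin{lem}\label{G}
We have $G(y)=W^{-1}\log y+\Ocal(1)$, uniformly for $y\ge1$ and $z_0\ge3$.
\end{lem}

\begin{lem}\label{cutoff}
Let $0<\ve<1/10$, let $X$ be large in terms of $\ve$, and set $\Delta=X^{1-2\ve}$. Let $J$ be an interval of length at most $X$, and let $J^+$ be its $2X^{1-\ve}$-neighbourhood. There is a Schwartz function $k:\mathbb R\to[0,1]$ of total variation at most~2 such that:
\begin{itemize}
\item $k\ge1-X^{-10}$ on $J$, and $k(y)\le X^{-10}\operatorname{dist}(y,J)^{-2}$ outside $J^+$;
\item $\sum_nk(n)e(n\alpha)=0$ when $|\alpha|_\Z>1/(3\Delta)$;
\item the function $w(\alpha)=\sum_nk(n)^2e(n\alpha)$ vanishes when $|\alpha|_\Z>1/\Delta$, is bounded by $2X$, and equals $\int k(y)^2e(\alpha y)dy$ when $|\alpha|\le1/2$.
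\end{itemize}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{G}]
Let $\sum'$ denote a sum over integers with no prime factor below $z_0$. The fundamental lemma of the sieve \cite[Lemma 6.3]{IK}, at level $\sqrt y$, gives
\[
{\sum_{n\le y}}'1=\frac yW\bigl(1+\Ocal(y^{-1/(2\log z_0)})\bigr)+\Ocal(\sqrt y)\qquad(y\ge z_0^2).
\]
Mertens' estimate gives $\sum'_{n\le z_0^2}1/n\ll1$. By partial summation, we get $\sum'_{n\le y}1/n=W^{-1}\max(0,\log y)+\Ocal(1)$ for every $y>0$. Now $\mu^2(q)/\varphi(q)=\sum_{dn=q}h(d)/n$, where $h$ is multiplicative, $h(p)=-h(p^2)=1/(p(p-1))$, and $h$ vanishes on higher powers. It remains to use $\sum'h(d)=1$ and $\sum|h(d)|\log2d\ll1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{cutoff}]
Fix a non-negative Schwartz function $k_0$ of integral~1 whose Fourier transform is supported in $[-1/3,1/3]$. Let $k$ be the convolution of $\Delta^{-1}k_0(y/\Delta)$ with the characteristic function of the $X^{1-\ve}$-neighbourhood of $J$. The first item follows from the decay of $k_0$, and the other two from the Poisson formula.
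\end{proof}

\section{Sets of any size. Proof of Theorem~\ref{all}}

\begin{proof}[Proof of Theorem~\ref{all}]
Let $K=|\Xcal|$ and $\|f\|_2=1$, so that $|F|^2\le\|f\|_1^2\le K$. We set
\begin{gather*}
\theta=\frac1{L+4},\qquad z=\frac{2N}{(L+7)K},\qquad H=\lceil\theta N\rceil,\\
N_1=(1+\theta)N,\qquad N_2=(\tfrac12+\theta)N .
\end{gather*}
On $\Z$, consider the trapezoid $k=H^{-1}\one_{[1,N+H-1]}*\one_{[1-H,0]}$. It equals 1 on $[1,N]$, and $\sum k(n)^2\le(1+\frac23\theta)N$. On its support, we have $|n|\le N_1$ and $|n-n_0|\le N_2$, where $n_0=(N+1)/2$. Put $V=kF$ and $g(\alpha)=\sum_nV(n)e(-n\alpha)$. We apply Lemma~\ref{LS} to the level sets of $k^2$, and Cauchy's inequality to the two Dirichlet kernels in the transform of $k$. This gives
\begin{equation}\label{Vg}
\|V\|_2^2\le(1+\tfrac23\theta)N+\delta^{-1},\qquad \|g\|_1^2\le K(1+1/\theta).
\end{equation}

We compare $V$ with $V^*(n)=\int_0^1|g(\alpha)|e(n\alpha)d\alpha$, which has the same $\ell^2$-norm. For every $d\ge1$,
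\begin{multline*}
\sum_{n:\,d|n}\bigl(|V(n)|^2+|V^*(n)|^2\bigr)\\
=\frac1d\sum_{a\bmod d}\int_0^1\Bigl(\Re\, g(\alpha)\overline{g(\alpha+\tfrac ad)}+|g(\alpha)g(\alpha+\tfrac ad)|\Bigr)d\alpha
\ge\frac2d\|V\|_2^2,
\end{multline*}
since every integrand is non-negative. Let $\ell(n)=\sum_{d|n,\,d\le z}\Lambda(d)$. We have $\sum_{d\le z}\Lambda(d)/d\ge\log z-1$: this is clear when $z<1$, and otherwise, with $m=\lfloor z\rfloor$, the sum is at least $m^{-1}\log m!\ge\log(m+1)-1$. Hence
\begin{equation}\label{both}
\sum_n\ell(n)\bigl(|V(n)|^2+|V^*(n)|^2\bigr)\ge2(\log z-1)\|V\|_2^2 .
\end{equation}

We now bound both sums from above. We have $\ell(n)\le\log|n|$ for $n\ne0$, $\ell(0)=\psi(z)$, and $\sum_p\ell(p)\le\psi(z)$. Thus
\begin{equation}\label{first}
\sum_n\ell(n)|V(n)|^2\le\Bigl(\|V\|_2^2-\sum_{p\le N}|F(p)|^2\Bigr)\log N_1+2K\psi(z).
\end{equation}
The function $|g|$ is Lipschitz, and its derivative is almost everywhere bounded in modulus by that of $g(\alpha)e(n_0\alpha)$. The Parseval formula then gives $\sum n^2|V^*(n)|^2\le N_2^2\|V\|_2^2$. For every integer $n$, we have
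\[
\ell(n)\le\log N_2+\tfrac12(n^2/N_2^2-1)+\psi(z)\one_{n=0},
\]
where $N_2\ge2$ is used when $n=0$. Therefore
\begin{equation}\label{second}
\sum_n\ell(n)|V^*(n)|^2\le\|V\|_2^2\log N_2+\psi(z)\|g\|_1^2 .
\end{equation}

We combine \eqref{Vg}--\eqref{second} with $N_1N_2\le N^2$ and with the bound $\psi(z)\le1.04z$ of J.B.~Rosser \& L.~Schoenfeld \cite[Theorem 12]{RS}. With $D=2L+2\log(L+7)+0.62$, we reach
\[
\log N\sum_{p\le N}|F(p)|^2\le D\bigl((1+\tfrac23\theta)N+\delta^{-1}\bigr)+2.08N .
\]
As $D\theta\le3$, this is at most $(D+4.08)(N+\delta^{-1})$, which proves the inequality. Finally $2L+2\log(L+7)+5\le\frac{16}7L+8.9\le13\log2K$.
\end{proof}

\section{An extremal problem on the reduced residues}\label{sec:model}

We use the test function $v(\sigma)=\max(0,1-\sqrt\sigma)$, and read $g^2v(\sigma/g)$ as 0 when $g=0$. The first lemma says that, at a single prime $p=n+1$, the profile $(1,1/n,\dots,1/n)$ of the Ramanujan sum is essentially extremal.

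\begin{lem}\label{oneprime}
Let $n\ge1000$. Let $g_0,\dots,g_n$ be non-negative numbers, each at most the sum of the others, with $\sum g_a^2=1+1/n$. For every $\sigma>0$, we have
\[
\sum_ag_a^2\,v(\sigma/g_a)\le v(\sigma)+\frac1n\,v(\sigma n/2).
\]
\end{lem}

\begin{proof}
Let $g_0$ be the largest. Cauchy's inequality gives $g_0^2\le n(1+1/n-g_0^2)$, that is $g_0\le1$. We may thus assume that $\sigma<1$. Set
\[
\rho=\max(\sigma,2/n),\qquad b=\rho^{-1/2}-1,\qquad r(g)=\min(b,g^{-1/2}-1).
\]
We have $v(\sigma/g)\le v(\sigma)-\sqrt\sigma\,r(g)$ and $v(\sigma n/2)=v(\sigma)-\sqrt\sigma\,b$. It is therefore enough to show that
\begin{equation}\label{deficit}
\sum_ag_a^2r(g_a)\ge b/n .
\end{equation}
Note that $b/n\le(2n)^{-1/2}<1/40$. When $g_0\le1/2$, every $r(g_a)$ is at least $\min(b,\sqrt2-1)\ge b/n$, and \eqref{deficit} follows.

Assume now that $g_0>1/2$. For $a\ge1$, we have $g_a^2\le(1+1/n)/2$, hence $g_a\le3/4$. We claim that
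\[
g^2r(g)\ge b\,(2g/n-1/n^2)\qquad(0\le g\le3/4).
\]
When $g\le\rho$, we have $r(g)=b$ and this is clear. When $\rho<g\le3/4$, the function $gr(g)=\sqrt g-g$ is concave, so it is at least $\min(\rho b,1/10)\ge2b/n$. The claim gives $\sum_{a\ge1}g_a^2r(g_a)\ge b(2g_0-1)/n$. Furthermore
\[
g_0^2r(g_0)\ge\tfrac14\min\bigl(b,\tfrac12(1-g_0)\bigr)\ge2b(1-g_0)/n .
\]
Adding these two bounds proves \eqref{deficit}.
\end{proof}

For $m\in\Qcal$ and a function $U$ on $(\Z/m\Z)^*$, we set
\[
\|U\|^2=\frac1{\varphi(m)}\sum_{n\mode m}|U(n)|^2,\qquad
\hat U(x)=\frac1{\varphi(m)}\sum_{n\mode m}U(n)e(nx),
\]
where $x\in\frac1m\Z/\Z$.

\begin{lem}\label{tensor}
Assume that $z_0>1000$ and $\|U\|=1$. For every $\sigma>0$, we have
\[
\sum_x|\hat U(x)|^2\,v\bigl(\sigma/|\hat U(x)|\bigr)
\le\sum_{q|m}\frac{v\bigl(\sigma\varphi(q)2^{-\omega(q)}\bigr)}{\varphi(q)} .
\]
\end{lem}

\begin{proof}
We use induction on $\omega(m)$, the case $m=1$ being trivial. Write $m=pm'$, and view $U$ as a function of the residues $n_1$ modulo $p$ and $n'$ modulo $m'$. For $a$ modulo $p$, define
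\[
U_a(n')=\frac1{p-1}\sum_{n_1\mode p}U(n_1,n')e(an_1/p),\qquad g_a=\|U_a\|.
\]
Then $\hat U(a/p+x')=\hat U_a(x')$ and $\sum_ag_a^2=p/(p-1)$. Since $\sum_aU_a=0$, each $g_a$ is at most the sum of the others. We apply the induction hypothesis to $U_a/g_a$, with $\sigma/g_a$ in place of $\sigma$. Our sum is then at most
\[
\sum_{q|m'}\frac1{\varphi(q)}\sum_ag_a^2\,v\bigl(\sigma\varphi(q)2^{-\omega(q)}/g_a\bigr).
\]
Lemma~\ref{oneprime}, applied to the inner sum, produces the terms of index $q$ and $pq$.
\end{proof}

For finite $Y,Y'\subset\Gamma$, let $T(Y,Y')$ be the matrix $(t(y-y'))_{y\in Y,y'\in Y'}$.

\begin{thm}\label{model}
There is an absolute constant $C_0\ge1$ such that, when $K$ is large, $z_0\ge L^8$ and $|Y|,|Y'|\le K$, we have
\[
\|T(Y,Y')\|\le\lambda_0:=\frac{L}{2W}+C_0 .
\]
\end{thm}

\begin{proof}
Let $m\in\Qcal$ be a common denominator. Since $t(x)$ is the mean of $e(nx)$ over $n\mode m$, we have $T(Y,Y')=\mathcal F_Y\mathcal F_{Y'}^*$, where $\mathcal F_Y$ maps $U$ to the restriction of $\hat U$ to $Y$. It is thus enough to show that $\sum_{x\in Y}|\hat U(x)|^2\le\lambda_0$ when $\|U\|=1$.

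The points where $|\hat U(x)|\le K^{-1/2}$ contribute at most 1. With $\sigma=K^{-1/2}L^{-2}$, the other points satisfy $v(\sigma/|\hat U(x)|)\ge1-1/L$. We use Lemma~\ref{tensor} and $v(s)\le\min(1,1/s)$. These points then contribute at most $(1-1/L)^{-1}$ times
\[
G(L/\sigma)+\frac1\sigma\sum_{q>L/\sigma}\frac{\mu^2(q)2^{\omega(q)}}{\varphi(q)^2}
=G(K^{1/2}L^3)+\Ocal(1).
\]
Here we used that the sum over $q>y$ is $\Ocal((\log y)/y)$. Lemma~\ref{G} and $W\gg\log L$ complete the proof.
\end{proof}

\section{From small sets to locally small sets}\label{sec:local}

In this section $K$ is large, $z_0\ge L^8$ and $R=K^{8/5}$. We first show that powers of the kernel, restricted to a small set, decay almost as fast as the kernel itself.

\begin{lem}\label{paths}
Let $B\subset\Gamma$ have at most $K$ points. Let $x,y\in\Gamma$, $q=q(x-y)$ and $n\ge1$. The sum
\[
t_n(x,y)=\sum_{s_1,\dots,s_{n-1}\in B}t(x-s_1)t(s_1-s_2)\cdots t(s_{n-1}-y)
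\]
satisfies $|t_n(x,y)|\le\lambda_0^n\,n^{2\omega(q)}/\varphi(q)$.
\end{lem}

\begin{proof}
Put $s_0=x$ and $s_n=y$. For $p|q$, let $i(p)$ and $i'(p)$ be the first and the last index $j$ such that $(s_{j-1})_p\ne(s_j)_p$. There are at most $n^{2\omega(q)}$ choices for these indices, and we fix one. This choice means that, for every $p|q$,
\begin{align*}
&(s_j)_p=x_p\ \text{ for }j<i(p), &&(s_{i(p)})_p\ne x_p,\\
&(s_j)_p=y_p\ \text{ for }j\ge i'(p), &&(s_{i'(p)-1})_p\ne y_p .
\end{align*}
Each condition involves a single $s_j$. The corresponding paths thus form a product set $B_0\times\dots\times B_n$, which we may assume to be non-empty. Their contribution is the only entry of $T(B_0,B_1)\cdots T(B_{n-1},B_n)$.

Let $d_j$ be the product of the primes with $i(p)=j$, let $d_j'$ be the product of those with $i'(p)=j$, and let $m$ be the lcm of $d_j$ and $d_j'$. Let $\pi:\Gamma\to\Gamma$ replace by 0 the coordinates at the primes dividing $m$. A point $s\in B_{j-1}$ and a point $s'\in B_j$ differ at each of these primes, so that
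\[
t(s-s')=\frac{\mu(m)}{\varphi(m)}\,t(\pi s-\pi s').
\]
On $B_{j-1}$, the coordinates at $p|d_j$ are fixed, while those at $p|m/d_j$ avoid $y_p$. Hence $\pi$ is at most $\varphi(m/d_j)$-to-one on $B_{j-1}$. Similarly it is at most $\varphi(m/d_j')$-to-one on $B_j$. Summing over fibres of size at most $h$ is an operator of norm at most $\sqrt h$. Theorem~\ref{model}, applied to $\pi B_{j-1}$ and $\pi B_j$, now gives
\[
\|T(B_{j-1},B_j)\|\le\lambda_0\frac{\sqrt{\varphi(m/d_j)\varphi(m/d_j')}}{\varphi(m)}
=\frac{\lambda_0}{\sqrt{\varphi(d_j)\varphi(d_j')}} .
\]
We multiply these bounds and use $\prod d_j=\prod d_j'=q$.
\end{proof}

\begin{lem}\label{localglobal}
Let $Y\subset\Gamma$ be finite. Assume that, for every $x\in Y$, at most $K$ points $y\in Y$ satisfy $q(y-x)\le K^4$. Then the matrix
\[
T_R=\bigl(t(x-y)\one_{q(x-y)\le R}\bigr)_{x,y\in Y}
\]
has norm at most $\lambda_0+1$. When $z_0\ge K^\ve$, the matrix of the absolute values of its entries has norm $\Ocal_\ve(1)$.
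\end{lem}

\begin{proof}
Suppose that $T_R\phi=\lambda\phi$ with $|\lambda|>\lambda_0+1$ and $\max|\phi|=|\phi(x)|=1$. Set
\begin{align*}
B&=\{y\in Y:q(y-x)\le K^{12/5}\},\\
B'&=\{y\in Y:K^{12/5}<q(y-x)\le K^4\}.
\end{align*}
Together these sets have at most $K$ points. As $K^{12/5}R=K^4$, the rows of $T_R$ indexed by $B$ are supported in $B\cup B'$. We remove the truncation in these rows and get
\[
\bigl(\lambda-T(B,B)\bigr)\phi|_B=T(B,B')\phi|_{B'}+\xi .
\]
Since $\varphi(q)\gg q^{0.99}$, we have $\|\xi\|_2\ll K^{3/2}R^{-0.99}=o(1)$. By Theorem~\ref{model}, the matrix on the left has an inverse of norm at most 1, which is given by the Neumann series. Hence
\begin{equation}\label{neumann}
1=|\phi(x)|\le\sum_{y\in B'}\sum_{n\ge1}|\lambda|^{-n}|t_n(x,y)|+o(1).
\end{equation}
Let $y\in B'$, $q=q(x-y)$ and $\omega=\omega(q)$. We have $L^{8\omega}\le q\le K^4$, so that $2\omega\le L$. We also have $\lambda_0+1\le L$. We use Lemma~\ref{paths} and the inequality $\sum_nn^r\theta^n\le r!\,(1-\theta)^{-r-1}$, with $\theta=\lambda_0/(\lambda_0+1)$. The inner sum in \eqref{neumann} is then at most
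\[
\frac{(2\omega)!\,(\lambda_0+1)^{2\omega+1}}{\varphi(q)}
\le\frac{L^{4\omega+1}}{\varphi(q)}\le\frac{L\sqrt q}{\varphi(q)}\ll LK^{-1.17}.
\]
As $|B'|\le K$, this contradicts \eqref{neumann}.

For the second claim, let $T^{(s)}$ be obtained by multiplying each entry of $T_R$ by $s^{\omega(q(x-y))}$. When $0\le s\le1$, select each prime independently with probability $s$, and consider the subgroup of $\Gamma$ attached to the selected primes. Then $T^{(s)}$ is the expectation of the block diagonal part of $T_R$ along the cosets of this subgroup. Hence $\|T^{(s)}\|\le\lambda_0+1\ll_\ve1$ on $[0,1]$. But $T^{(s)}$ is a polynomial in $s$ of degree at most $2/\ve$, so Lagrange interpolation gives $\|T^{(-1)}\|\ll_\ve1$.
\end{proof}

We can now return to the integers.

\begin{thm}\label{sparse}
Let $\Delta\ge K^8$. Let $V$ be a summable sequence on $\Z$ whose transform $g(\alpha)=\sum_nV(n)e(-n\alpha)$ vanishes outside a union $E$ of at most $K$ arcs, each of length less than $1/\Delta$. Set $A(x)=\sum_n|V(n)|^2e(nx)$. We have
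\begin{align}
\Bigl|\sum_{x\in\Gamma,\ q(x)\le R}t(x)A(x)\Bigr|&\le\Bigl(\frac L{2W}+C_0+1\Bigr)\|V\|_2^2,\label{A1}\\
\sum_{x\in\Gamma,\ q(x)\le R}|t(x)A(x)|&\ll_\ve\|V\|_2^2\qquad\text{when }z_0\ge K^\ve,\label{A2}\\
\sum_{x\in\QZ,\ q(x)\le Q}|A(x)|&\le K(1+Q^2/\Delta)\|V\|_2^2\qquad(Q\ge1).\label{A3}
\end{align}
\end{thm}

\begin{proof}
We have $A(x)=\int_0^1g(\alpha)\overline{g(\alpha+x)}d\alpha$. Let $\Gamma'$ be a finite subgroup of $\Gamma$ that contains every $x\in\Gamma$ with $q(x)\le R$. The sum in \eqref{A1} equals
\[
\frac1{|\Gamma'|}\int_0^1\sum_{\substack{y,y'\in\Gamma'\\ q(y-y')\le R}}t(y-y')\,g(\alpha+y)\overline{g(\alpha+y')}\,d\alpha .
\]
Given $\alpha$, only the points of $Y=\{y\in\Gamma':\alpha+y\in E\}$ matter. Distinct fractions of denominator at most $K^4$ are at least $1/\Delta$ apart, so an arc of length less than $1/\Delta$ contains at most one of them. Thus $Y$ satisfies the hypothesis of Lemma~\ref{localglobal}. The integrand is at most $(\lambda_0+1)\sum_y|g(\alpha+y)|^2$ in modulus, and \eqref{A1} follows. The same argument applied to $|g|$ gives \eqref{A2}.

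Finally, we have
\[
|A(x)|\le\frac12\int_0^1|g(\alpha)|^2\bigl(\one_E(\alpha+x)+\one_E(\alpha-x)\bigr)d\alpha,
\]
and a translate of $E$ contains at most $K(1+Q^2/\Delta)$ fractions of denominator at most $Q$. This gives \eqref{A3}.
\end{proof}

\section{The trigonometric polynomial of the primes}

We quote three results.
\begin{itemize}
\item By \cite[Theorem 1.1]{OAI}, no Dirichlet $L$-function has a zero in $\Re s>7/8$.
\item Let $1/2\le\sigma\le1$ and $T\ge2$. By \cite[Theorem 12.1]{M1}, the $L$-functions modulo $q$ have altogether $\Ocal((qT)^{3(1-\sigma)/(2-\sigma)}\log^{14}qT)$ zeros $\rho$ with $\Re\rho\ge\sigma$ and $|\Im\rho|\le T$.
\item When $(a,q)=1$ and $|\alpha-a/q|\le q^{-2}$, the estimate of I.M.~Vinogradov and R.C.~Vaughan \cite[Chapter 25]{Dav} reads
\[
\sum_{n\le y}\Lambda(n)e(n\alpha)\ll\bigl(yq^{-1/2}+y^{4/5}+(yq)^{1/2}\bigr)\log^4y .
\]
\end{itemize}

\begin{lem}\label{expsum}
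Let $X$ be large and let $I\subset[X/4,2X]$ be an interval. Let $\alpha=a/q+\beta$, where $(a,q)=1$ and $q(1+X|\beta|)\le X^{3/4}$. For every $\ve>0$, we have
\[
\sum_{n\in I}\Lambda(n)e(n\alpha)=\frac{\mu(q)}{\varphi(q)}\int_Ie(\beta y)dy+\Ocal_\ve(X^{7/8+\ve}).
\]
\end{lem}

\begin{proof}
Put $H=1+X|\beta|$, and assume first that $qH\ge X^{1/4}$. The main term is then $\Ocal(X^{3/4+\ve})$. Select a reduced fraction with $q'\le4X^{3/4}$ and $|\alpha-a'/q'|\le1/(4q'X^{3/4})$. Suppose that $q'<X^{1/4}/4$. If $a'/q'=a/q$, we get $qH<X^{1/4}/2$. Otherwise we get $1\le qq'|\beta|+q/(4X^{3/4})\le1/2$. Both are impossible, so $q'\ge X^{1/4}/4$, and the Vinogradov--Vaughan estimate gives the result.

Assume now that $qH\le X^{1/4}$. We expand $e(an/q)$ in characters modulo $q$, the Gauss sums being at most $\sqrt q$ in modulus. We insert the explicit formula \cite[Chapters 17 and 19]{Dav}, truncated at height $X/4$, and sum by parts. The error term in the lemma is seen to be
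\[
\ll\frac{\sqrt q}{\varphi(q)}\sum_{\chi\bmod q}\ \sum_{|\Im\rho|\le X/4}\Bigl|\int_Iy^{\rho-1}e(\beta y)dy\Bigr|+\sqrt q\,H\log^2X ,
\]
where $\rho$ runs over the non-trivial zeros of $L(s,\chi)$. The integral is
\[
\ll X^{\Re\rho}H^{1/2}/(H+|\Im\rho|).
\]
Indeed, this is trivial when $H+|\Im\rho|\ll1$. It follows from the second derivative test when $|\Im\rho|\asymp H$, and from the first derivative test otherwise.

We split the zeros according to the dyadic size $T\ge H$ of $H+|\Im\rho|$, and according to their real part. Those with $\Re\rho<1/2$ are handled by symmetry. The density exponent is at most $\min(1,4(1-\sigma))$, so the worst case is $T=H$. The zeros thus contribute
\[
\ll X^\ve(qH)^{-1/2}\max_{1/2\le\sigma\le7/8}X^\sigma(qH)^{4(1-\sigma)} .
\]
Since $(qH)^4\le X$, the maximum is at $\sigma=7/8$, and this quantity is $X^{7/8+\ve}$.
\end{proof}

\section{Unsieving the primes. Proof of the upper bound in Theorem~\ref{main}}

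We first work at a single scale $X$. We cut $\RZ$ into $\lceil X\rceil$ equal half-open arcs, called \emph{cells}, and set
\[
\|f\|_*^2=X\sum_{\text{cells }C}\Bigl(\sum_{x\in C}|f(x)|\Bigr)^2 .
\]
We have
\begin{equation}\label{cellLS}
\sum_{|n|\le2X}|F(n)|^2\ll\|f\|_*^2 .
\end{equation}
To see this, insert the weight $(\sin y/y)^2$ with $y=\pi n/(8X)$ and use the Poisson formula. Only points of equal or adjacent cells interact.

\begin{lem}\label{onescale}
Let $0<\ve\le10^{-3}$, let $K$ be large in terms of $\ve$, and assume that $K\le X^{1/8-\ve}$. Let $J\subset[X/e,X]$ be an interval and let $J^+$ be as in Lemma~\ref{cutoff}. When the support of $f$ meets at most $K$ cells, we have
\[
\sum_{p\in J}|F(p)|^2\log p\le\Bigl(\frac L2+\Ocal(\log L)\Bigr)\sum_{n\in J^+}|F(n)|^2+\Ocal_\ve\bigl(X^{-\ve/2}\|f\|_*^2\bigr).
\]
\end{lem}

\begin{proof}
Take $k$, $w$ and $\Delta$ from Lemma~\ref{cutoff}. Set $z_0=L^8$, $R=K^{8/5}$ and $Q=X^{1/5}\ge R$. The sequence $V=kF$ satisfies the hypothesis of Theorem~\ref{sparse}, since $\Delta\ge K^8$ and $1/X+2/(3\Delta)<1/\Delta$. We also note that
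\begin{equation}\label{l1}
\|f\|_1^2\le K\|f\|_*^2/X\le X^{-7/8-\ve}\|f\|_*^2 .
\end{equation}
The proof has three steps.

\subsubsection*{A majorant that ignores the small primes}
Let $\Mcal$ be the set of positive integers whose prime factors are all below $z_0$. We have
\begin{equation}\label{rankin}
\sum_{m\in\Mcal}m^{-7/8}=\exp\Ocal(L/\log L)=X^{o(1)} .
\end{equation}
With $q_m=q/(q,m)$, we define
\[
\nu(n)=\sum_{\substack{m\in\Mcal,\ m|n\\ m\le X^{1/4}}}\Lambda(n/m)\ge\Lambda(n),\qquad
b(q)=\sum_{\substack{m\in\Mcal\\ m\le X^{1/4}}}\frac{\mu(q_m)}{m\,\varphi(q_m)} .
\]
Without the size condition on $m$, the last sum is an Euler product. Its factor at $p<z_0$ is $p/(p-1)$ when $p\nmid q$. When $p^j\|q$ with $j\ge1$, this factor is $-p^{1-j}/(p-1)+\sum_{i\ge j}p^{-i}=0$. Hence
\begin{equation}\label{bq}
b(q)=W\frac{\mu(q)}{\varphi(q)}\one_{q\in\Qcal}+r(q),
\end{equation}
where, for $q\le\sqrt X$ and by \eqref{rankin},
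\begin{equation}\label{rq}
|r(q)|\le\frac{X^{-1/32+o(1)}}{q}\sum_{m\in\Mcal}\frac{(q,m)}{m^{7/8}}\le X^{-1/32+o(1)}q^{-7/8}.
\end{equation}

\subsubsection*{Its Fourier transform}
Let $\Sigma(\alpha)=\sum_{X/4<n\le2X}\nu(n)k(n)^2e(n\alpha)$. Assume that $\alpha=a/q+\beta$, with $(a,q)=1$, $q\le\sqrt X$ and $|\beta|\le1/(q\sqrt X)$. When $m\le X^{1/4}$, Lemma~\ref{expsum} applies to $m\alpha$ at the scale $X/m$, because
\[
q_m(1+X|\beta|)\le2\sqrt X\le(X/m)^{3/4}.
\]
We insert $k^2$ by partial summation and sum over $m$ by using \eqref{rankin}. This gives
\[
\Sigma(\alpha)=b(q)w(\beta)+\Ocal(X^{7/8+\ve/2}).
\]
We deduce that, for every $\alpha$,
\begin{equation}\label{Sigma}
\Sigma(\alpha)=\sum_{x\in\QZ,\ q(x)\le Q}b(q(x))\,w(\alpha+x)+\Ocal(X^{7/8+\ve/2}).
\end{equation}
Indeed, at most one such $x$ has $w(\alpha+x)\ne0$. If there is one, we may take $a/q=-x$. If there is none, we take any $a/q$ given by Dirichlet's theorem. Then either $w(\beta)=0$, or $q>Q$ and $b(q)\ll X^{-1/8}$ by \eqref{bq} and \eqref{rq}.

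We expand $|F|^2$ and use \eqref{l1} and \eqref{Sigma} to get
\begin{equation}\label{reduced}
\sum_{p\in J}|F(p)|^2\log p\le\sum_{q(x)\le Q}b(q(x))A(x)+\Ocal\bigl(X^{-\ve/2}\|f\|_*^2\bigr).
\end{equation}

\subsubsection*{Bounding the quadratic form}
For the first term of \eqref{bq}, we use \eqref{A1} when $q\le R$ and \eqref{A3} when $R<q\le Q$. As $W\ll\log L$, its contribution to \eqref{reduced} is at most
\[
W\Bigl(\frac L{2W}+\Ocal(1+KR^{-0.99})\Bigr)\|V\|_2^2=\Bigl(\frac L2+\Ocal(\log L)\Bigr)\|V\|_2^2 .
\]
Moreover $\|V\|_2^2\le\sum_{n\in J^+}|F(n)|^2+\Ocal(X^{-10}\|f\|_1^2)$.

For the second term, we use a divisor argument that goes back to \cite{Bou}. Let $\Phi(\alpha)=\sum_{|n|<H}(1-|n|/H)e(n\alpha)$ be the Fej\'er kernel with $H=\lfloor\Delta/2\rfloor$. We have $|w|\ll X^{2\ve}\Phi$. With $F^*(n)=\sum_x|f(x)|e(xn)$, this gives
\[
\frac1q\sum_{a\bmod q}|A(a/q)|\ll X^{2\ve}\sum_{|n|\le X,\ q|n}|F^*(n)|^2 .
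\]
We sum over $q\le Q$. The divisor bound and \eqref{cellLS} handle the terms $n\neq0$, and \eqref{l1} handles $n=0$. We get $\sum_{q(x)\le Q}|A(x)|/q(x)\ll X^{3\ve}\|f\|_*^2$. By \eqref{rq}, we have $r(q)\ll X^{\ve-1/160}/q$ when $q\le Q$. The second term of \eqref{bq} thus contributes $\Ocal(X^{4\ve-1/160}\|f\|_*^2)$, which is admissible.
\end{proof}

It remains to replace $\log p$ by $\log N$. The idea is that $F$ can be concentrated at a scale $X$ much smaller than $N$ only when $\Xcal$ is clustered, and then few cells are involved.

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
We may assume that $\ve\le10^{-3}$. By Theorem~\ref{all}, we may also assume that $K=|\Xcal|$ is large in terms of $\ve$. Let $\|f\|_2=1$. The primes $p\le N/K$ contribute $\Ocal(N/\log N)$ to $\sum_p|F(p)|^2$, since $|F|^2\le K$.

For $N/K\le X\le eN$, let $J_X=[X/e,\min(X,N)]$. Call a cell at the scale $X$ \emph{heavy} when it contains at least $N/(XL^3)$ points of $\Xcal$. The number of heavy cells is at most
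\[
K_X=K\min(1,L^3X/N),\qquad\text{and}\qquad L^3\le K_X\le X^{1/8-\ve/2}.
\]
Write $f=f_1+f_2$, where $f_1$ is the restriction of $f$ to the heavy cells, and accordingly $F=F_1+F_2$. Cauchy's inequality in each cell gives
\[
\|f_1\|_*^2\le X+\delta^{-1},\qquad\|f_2\|_*^2\le N/L^3 .
\]
By \eqref{cellLS}, we have $\sum_{|n|\le2X}|F_2(n)|^2\ll N/L^3$. The support of $f_2$ splits into $\Ocal(N/(XL^3))$ sets that are $(1/\lceil X\rceil)$-well spaced. Theorem~\ref{all} in dual form and Cauchy's inequality then give
\[
\sum_{p\le X}|F_2(p)|^2\log p\ll N/L^2 .
\]
We apply Lemma~\ref{onescale} to $f_1$, with $K_X$ and $\ve/2$. We pass from $F$ to $F_1$ and back by $|a+b|^2\le(1+1/L)|a|^2+(1+L)|b|^2$. The outcome is
\[
\sum_{p\in J_X}|F(p)|^2\log p\le\Bigl(\frac{\log K_X}2+\Ocal(\log L)\Bigr)\sum_{n\in J_X^+}|F(n)|^2+\Ocal\Bigl(\frac{N+\delta^{-1}}L\Bigr).
\]
Let $s=\log(eN/X)\in[0,L+1]$. We have $\log p\ge\log N-s$ on $J_X$, while $\log K_X\le L-s+\Ocal(\log L)$. Since $(L-s)/(\log N-s)\le L/\log N$, we get
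\[
\log N\sum_{p\in J_X}|F(p)|^2\le\Bigl(\frac L2+\Ocal(\log L)\Bigr)\sum_{n\in J_X^+}|F(n)|^2+\Ocal\Bigl(\frac{N+\delta^{-1}}L\Bigr).
\]
We integrate this inequality against $dX/X$ over $[N/K,eN]$, a range of measure $L+1$. Each prime of $(N/K,N]$ receives the weight 1. Each integer $n$ on the right receives a weight at most $1+\Ocal(1/L)$, and satisfies $1\le n\le N(1+\Ocal(1/L))$. Lemma~\ref{LS} ends the proof.
\end{proof}

\section{Optimality and moments. Proof of the corollaries}

\begin{proof}[Proof of the lower bound in Theorem~\ref{main}]
This is the classical large sieve argument. Let $Q=\sqrt K$ and let $\Xcal$ be the set of fractions of denominator at most $Q$. Let $u_p=1$ when $Q<p\le N$, and $u_p=0$ otherwise. By the prime number theorem, $Z=\|u\|^2$ is at least $(N+K)/\log N$. We have $\sum_{a\mode q}S(a/q)=\mu(q)Z$ when $q\le Q$. For $h\ge0$, H\"older's inequality gives
\begin{equation}\label{lower}
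\sum_{x\in\Xcal}|S(x)|^{2+h}\ge Z^{2+h}\sum_{q\le Q}\frac{\mu^2(q)}{\varphi(q)^{1+h}} .
\end{equation}
The last sum is at least $\log Q$ when $h=0$, and at least $(1-Q^{-h})/h$ when $h>0$, see \cite[Lemmas 2.4 and 3.1]{R1}. The case $h=0$ is our claim.
\end{proof}

\begin{remark}\label{BT}
Restrict $u$ further to a reduced class modulo $m$. Take for $\Xcal$ the points $j/m+a/q$ with $q\le Q$ and $(q,m)=1$, where $mQ^2=N^{1-\ve}$. The same argument gives $\sum_{x}|S(x)|^2\ge\varphi(m)Z^2\log Q$. The constant $1/2$ for this set would thus imply that $Z\le(1+o(1))N/(\varphi(m)\log(N^{1-\ve}/m))$. Similarly, a constant $c<1$ in Theorem~\ref{interval} would bound the number of primes in every interval of length $N$ by $(2c+o(1))N/\log N$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{moments}]
Normalize $u$ so that $(N+\delta^{-1})\|u\|^2=\log N$. Let $s_1\ge s_2\ge\cdots$ be the values of $|S(x)|^2$ on $\Xcal$, and let $D(y)=\sum_{j\le e^y}s_j$. By Theorem~\ref{all}, we have $D(y)\le13(1+y)$. By Theorem~\ref{main}, we have $D(y)\le y/2+\Ocal(\log(2+y))$ when $y\le\frac19\log N$.

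The first bound gives $s_j^{h/2}\le\phi(\log j)$, where $\phi(y)=(13(1+y)e^{-y})^{h/2}$. Since $0\le-\phi'\le h\phi/2$, we obtain, with $y=2s/h$,
\begin{align*}
\sum_js_j^{1+h/2}&\le\frac h2\int_0^\infty D(y)\phi(y)dy\\
&\le(26/h)^{h/2}\int_0^\infty D(2s/h)(1+s)^{h/2}e^{-s}ds .
\end{align*}
The range $s\le\frac h{18}\log N$ contributes at most $1/h+\Ocal(\log\frac2h)$ to the last integral. The remaining range contributes $\Ocal(N^{-h/20}/h)$. As $(26/h)^{h/2}=1+\Ocal(h\log\frac2h)$, the upper bound follows. The lower bound is \eqref{lower} with $K=\sqrt N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{farey}]
The arcs around distinct fractions $a/q$ and $a'/q'$ are at distance at least $\frac1{qq'}-\frac{q+q'}{3qq'Q}\ge\frac1{3Q^2}$. We select a maximizing point in each arc, and apply Theorem~\ref{main} to these points. There are at most $Q^2\le N^{2/17}$ of them.
\end{proof}

\section{Primes in intervals. Proof of Theorem~\ref{interval}}

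Here we replace $\nu$ by the enveloping sieve of \cite[Theorem 4.1]{R1}. Given $z\ge z_0$, this is a non-negative function
\[
\beta(n)=\sum_{q\in\Qcal,\ q\le z^2}w_qc_q(n)
\]
that equals 1 at the primes larger than $z$. Its coefficients are
\[
w_q=\frac{\mu(q)}{\varphi(q)G(z)^2}\sum_{\substack{\ell\in\Qcal,\ (\ell,q)=1\\ \ell\le z/\sqrt q}}\frac{\xi_q(z/\ell)}{\varphi(\ell)},
\]
where $|\xi_q(y)|\le3^{\omega(q)}$, and $\xi_q(y)=q/\varphi(q)$ when $y\ge q$. By the inequality of J.~van Lint \& H.E.~Richert, see \cite[Lemma 2.1]{R1}, the terms $\ell\le z/q$ of the last sum add up to a number between $G(z/q)$ and $G(z)$. Hence
\begin{equation}\label{wq}
G(z)w_q=\frac{\mu(q)}{\varphi(q)}\Bigl(1+\Ocal\Bigl(3^{\omega(q)}\frac{G(z)-G(z/q)}{G(z)}\Bigr)\Bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{interval}]
Let $\ve$ be small, and let $\eta$ be small in terms of $\ve$. We set
\[
z_0=K^\ve\ge L^8,\qquad z=N^{1/2-2\ve},\qquad R=K^{8/5}.
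\]
Take $k$ and $\Delta=N^{1-2\ve}$ from Lemma~\ref{cutoff}, with $X=N$ and $J=[M,M+N]$. Let $\|f\|_2=1$ and $V=kF$. Theorem~\ref{sparse} applies to $V$, and Lemma~\ref{LS} gives $\|V\|_2^2\le(1+\ve)(N+\delta^{-1})$.

We have $W\asymp\ve L$. By Lemma~\ref{G},
\[
G(z)=(1+\Ocal(\ve))\frac{\log z}W,\qquad \frac{G(z)-G(z/R)}{G(z)}\ll\eta .
\]
We now evaluate
\[
G(z)\sum_n\beta(n)|V(n)|^2=\sum_{x\in\Gamma,\ q(x)\le z^2}G(z)w_{q(x)}A(x).
\]
When $q\in\Qcal$ and $q\le R$, we have $\omega(q)\le2/\ve$. By \eqref{wq}, \eqref{A1} and \eqref{A2}, these denominators contribute at most $(L/(2W)+\Ocal(1)+\Ocal_\ve(\eta))\|V\|_2^2$. When $q>R$, we use $G(z)w_q\ll_\ve q^{\ve-1}$ and apply \eqref{A3} in dyadic ranges. These denominators contribute
\[
\ll_\ve K\bigl(R^{\ve-1}+z^{2+2\ve}/\Delta\bigr)\|V\|_2^2\le(K^{-1/2}+KN^{-\ve})\|V\|_2^2 .
\]
When $\eta$ is small enough, we thus have, with absolute implied constants,
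\[
\sum_n\beta(n)|V(n)|^2\le(1+\Ocal(\ve))\frac{L/2+\Ocal(W)}{\log z}\|V\|_2^2
\le(1+\Ocal(\ve))\frac{N+\delta^{-1}}{\log N}L .
\]
Up to a factor $1+\Ocal(N^{-10})$, the left-hand side bounds the sum of $|F(p)|^2$ over the primes of $J$ that exceed $z$. The primes $p\le z$ contribute at most $zK$, which is negligible. We conclude by duality, after rescaling $\ve$.
\end{proof}

\end{document}
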